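\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Hom}{Hom}

\title{One fusion matrix suffices:\\ a short proof of Yu's theorem $q-p=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p<q$ be odd primes. Z.~Yu proved that if the modular representation of a
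modular fusion category is the sum of irreducible representations of
$\SL_2(\Z/p)$ and $\SL_2(\Z/q)$ of dimensions $\frac{p+1}2$ and $\frac{q+1}2$,
then $q-p=4$. His proof uses a reconstruction theorem of Ng, Rowell, Wang and
Wen and the Cauchy theorem for spherical fusion categories. We give a one-page
proof that uses neither. It reads the result off the characteristic polynomial
of a single fusion matrix. We also deduce Yu's two supplementary results on
near-group categories.
\end{abstract}

\section{Introduction}

Let $\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. A \emph{modular
representation} of a modular fusion category $\cC$ over $\CC$ is a linear
representation $\rho_\cC$ of $\SL_2(\Z)$ such that $s=\rho_\cC(\fs)$ and
$t=\rho_\cC(\ft)$ are scalar multiples of the $S$- and $T$-matrices of $\cC$.
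We do not assume that $\cC$ is unitary or pseudo-unitary.

\begin{theorem}[Yu {\cite[Theorem 3.2]{Yu}}]\label{main}
Let $p<q$ be odd primes. Let $\rho_p$ and $\rho_q$ be irreducible
representations of $\SL_2(\Z/p)$ and $\SL_2(\Z/q)$ of dimensions $\frac{p+1}2$
and $\frac{q+1}2$. If a modular fusion category $\cC$ has a modular
representation $\rho_\cC\cong\rho_p\oplus\rho_q$, then $q-p=4$.
\end{theorem}

\paragraph{Previous work.}
Eholzer observed that such sums can give integral fusion rules when $q-p=4$
(see \cite[\S3.1]{Yu}). The pair $(3,7)$ is realized by $G_2$ at level $3$
\cite{NRWW}. Evans and Gannon \cite{EG} built candidate modular data from two
groups whose orders differ by $4$. Grossman and Izumi \cite{GI} derived
conditions of this kind on the orders by computing the Verlinde coefficients of
explicitly prescribed $S$-matrices.

In Theorem~\ref{main} only the isomorphism class of the representation is
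given, so one must also locate the basis of simple objects. To our knowledge
Yu's proof is the only one in the literature. It has three stages.
\begin{enumerate}
\item It quotes \cite[Theorem 3.23]{NRWW} to see that the change of basis is,
up to signs, a rotation by $45^\circ$ in one plane.
\item It writes out the $S$-matrix, with undetermined signs, and computes
$\dim\cC$.
\item It applies the Cauchy theorem for spherical fusion categories
\cite[Theorem 3.9]{BNRW1} twice: to exclude $p\not\equiv q\pmod 4$, and then to
the norm of $\dim\cC$.
\end{enumerate}

\paragraph{What is new.}
The contribution is the proof in Section~\ref{proof}. There is exactly one
simple object $X\neq\one$ with trivial twist, and its fusion matrix has four
distinct eigenvalues, of multiplicities $1,1,\frac{p-1}2,\frac{q-1}2$.
Integrality of the last two eigenvalues forces the $45^\circ$ angle.
Integrality of the first two then forces $q-p=4$.

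Both quoted theorems are thus removed, and nothing of comparable depth replaces
them. The only inputs are the unitarity of $s$, the Verlinde formula, and one
matrix entry of the Weil representation, all of which also underlie Yu's proof.
We use no Frobenius--Schur indicators, no congruence subgroup theorem, no Galois
symmetry of the twists, and no case distinction modulo $4$. The proof also
applies to coprime odd squarefree levels (Remark~\ref{sqfree}).

Two familiar ideas appear in elementary form. Using the nonvanishing of
dimensions to make the $\ft$-spectra of the summands overlap is standard; see
\cite{BNRW2,NRWW}. Galois conjugation of the eigenvalues of fusion matrices goes
back to \cite{dBG,CG}.

For completeness, Section~\ref{supp} proves the other two assertions in the
abstract of \cite{Yu}. That section is not needed for Theorem~\ref{main}.

\section{The two standard inputs}

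\paragraph{Modular data.}
Let $I$ be the set of isomorphism classes of simple objects of $\cC$, with $0$
the class of the unit object. The matrices $s,t$ act on $\CC^I$, which has the
orthonormal basis $(e_j)_{j\in I}$.

\begin{itemize}
\item[\textbf{(M)}] The matrix $s$ is unitary, $t$ is diagonal, and
$s_{0j}\ne0$ for all $j$. For $X\in I$, the integer matrix $N_X$ of tensoring
with $X$ has the eigenvalues $s_{Xj}/s_{0j}$ $(j\in I)$, counted with
multiplicity.
\end{itemize}
See \cite[\S\S8.13--8.14]{EGNO} or \cite[Theorem 2.1]{NRWW}. The matrix $s$ is
unitary because it is a multiple of a unitary matrix and $s^4=1$. The statement
about $N_X$ is the Verlinde formula.

\paragraph{Weil representations.}
For odd $\ell$ put $\ell^*=(-1)^{(\ell-1)/2}\ell$, so that
$\ell^*\equiv1\pmod 4$. Let $\pi$ denote the projection onto the $\ft$-fixed
vectors along the other eigenspaces of $\ft$.

\begin{itemize}
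\item[\textbf{(W)}] Let $\ell$ be an odd prime. In an irreducible
representation of $\SL_2(\Z/\ell)$ of dimension $\frac{\ell+1}2$, the projection
$\pi$ has rank at most one, and $\pi\fs\pi=\gamma\pi$ for a scalar $\gamma$ with
$\gamma^2=1/\ell^*$.
\end{itemize}
Indeed, by the classical list of irreducible representations \cite{NW}, these
are, with one exception, the Weil representations on the even functions on
$\Z/\ell$:
\begin{equation}\label{weil}
(\ft f)(x)=\psi(x^2)f(x),\qquad
(\fs f)(x)=\gamma\sum_{y\in\Z/\ell}\psi(2xy)f(y).
\end{equation}
Here $\psi$ is a faithful additive character and $\gamma^{-1}$ is, up to sign, a
quadratic Gauss sum, so $\gamma^2=1/\ell^*$. The $\ft$-fixed vectors are the
multiples of the delta function $\delta_0$, and $(\fs\delta_0)(0)=\gamma$. The
exception is the third two-dimensional representation of $\SL_2(\Z/3)$. There
$\ft$ has the two primitive cube roots of unity as eigenvalues, so $\pi=0$ and
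(W) holds trivially.

\section{Proof of Theorem \ref{main}}\label{proof}

\paragraph{Step 1. The fixed space of $t$ is a plane.}
Write $\CC^I=V_p\oplus V_q$ according to $\rho_\cC\cong\rho_p\oplus\rho_q$. The
summands are orthogonal, being non-isomorphic irreducible subrepresentations of
a unitary representation. Put
\[
P=\{j: t_{jj}\ne1,\ t_{jj}^p=1\},\qquad Q=\{j: t_{jj}\ne1,\ t_{jj}^q=1\}.
\]
Since $t^p=1$ on $V_p$ and $t^q=1$ on $V_q$, we have $e_j\in V_p$ for $j\in P$
and $e_j\in V_q$ for $j\in Q$. The remaining $e_j$ span the fixed space $E$ of
$t$. By (W), $P$ and $Q$ are nonempty.

For $j\in P$ the vector $se_j\in V_p$ has nonzero $0$-th coordinate, so
$e_0\notin V_p^\perp=V_q$. Likewise $e_0\notin V_p$. Hence $e_0\in E$, and its
components in $V_p$ and $V_q$ are nonzero fixed vectors. By (W), $E$ is the
orthogonal sum of a line in $V_p$ and a line in $V_q$. Thus, for some simple
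object $X$,
\[
I=\{0,X\}\sqcup P\sqcup Q,\qquad |P|=\tfrac{p-1}2,\qquad |Q|=\tfrac{q-1}2 .
\]
Neither line contains $e_0$, so by orthogonality neither contains $e_X$. They
are therefore spanned by vectors
\[
u=e_0+ae_X\in V_p,\qquad v=e_0+be_X\in V_q,\qquad\text{with } a\bar b=-1 .
\]
The projection $\pi$ onto $E$ keeps the coordinates $0$ and $X$. It maps $V_p$
to $\CC u$ and $V_q$ to $\CC v$. By (W),
\begin{equation}\label{ab}
\pi su=\alpha u,\qquad \pi sv=\beta v,\qquad
\alpha^2=1/p^*,\qquad \beta^2=1/q^* .
\end{equation}

\paragraph{Step 2. We have $a=-b=\pm1$.}
Call $y/x$ the \emph{slope} of $xe_0+ye_X$. By (M), the eigenvalues of $N_X$ are
the slopes of the vectors $\pi se_j$. This slope is $a$ for $j\in P$ and $b$ for
$j\in Q$. Call it $\lambda$ for $j=0$ and $\mu$ for $j=X$. Then
\[
\det(z-N_X)=(z-\lambda)(z-\mu)(z-a)^{(p-1)/2}(z-b)^{(q-1)/2}\in\Z[z].
\]
By \eqref{ab}, $\pi s$ is invertible on $E$. It sends the four distinct lines
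through $e_0,e_X,u,v$ to the lines of slopes $\lambda,\mu,a,b$. So these four
algebraic integers are distinct.

Since $\frac{q-1}2>\frac{p-1}2\ge1$, the number $b$ is the only root of
multiplicity $\frac{q-1}2$. Conjugate roots have equal multiplicities, so $b$ is
rational. Then $a=-1/b$ is rational too. Hence both are integers, and
$a=-b=\pm1$.

\paragraph{Step 3. The other two eigenvalues.}
Now $u+v=2e_0$ and $u-v=2ae_X$. By \eqref{ab},
\begin{equation}\label{corner}
\pi s(u\pm v)=(\alpha\pm\beta)\,e_0+a(\alpha\mp\beta)\,e_X .
\end{equation}
Taking slopes gives
\[
a(\lambda+\mu)=\frac{\alpha-\beta}{\alpha+\beta}+\frac{\alpha+\beta}{\alpha-\beta}
=2+\frac{4\beta^2}{\alpha^2-\beta^2}=2+\frac{4p^*}{q^*-p^*}.
\]
This is a rational algebraic integer, hence an integer. As $q^*-p^*$ is coprime
to $p$, it divides $4$. It is also a multiple of $4$, so $|q^*-p^*|=4$. Finally,
$|q^*-p^*|$ is either $q-p$ or $q+p$, and $q+p\ge8$. Therefore $q-p=4$. \qed

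\begin{remark}\label{sqfree}
For any odd squarefree $\ell>1$, the formulas \eqref{weil} define a
representation satisfying the conclusion of (W), because $x^2=0$ forces $x=0$ in
$\Z/\ell$. Two of these with coprime levels have no common constituent: it would
be trivial, whereas $\fs$ does not fix $\delta_0$. This gives the orthogonality
in Step~1, and the rest of the proof is unchanged. So if $1<p<q$ are coprime odd
squarefree integers and $\rho_\cC$ is the sum of representations \eqref{weil} of
levels $p$ and $q$, then $q-p=4$.
\end{remark}

\section{The near-group supplements}\label{supp}

A fusion category is \emph{near-group of type $(G,n)$} if its simple objects are
a group $G$ of invertible objects and one further object $R$, with
$R\otimes R\cong nR\oplus\bigoplus_{g\in G}g$. We write $\cC(G,\eta)$ for the
pointed braided category of a quadratic form $\eta$, and $\cZ$ for the Drinfeld
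center.

\begin{theorem}[Yu {\cite[Theorems 3.5, 3.8, 3.12]{Yu}}]\label{second}
In the situation of Theorem~\ref{main}, suppose that $\cC$ contains a connected
\'etale algebra $A\ne\one$. Let $\cA=\cC_A$ be its category of modules and
$\cC_A^0$ the subcategory of local modules.
\begin{enumerate}
\item[(a)] $\cC_A^0$ is pointed of dimension $p$, and $\cA$ is near-group of
type $(\Z/p,p)$. There is a braided equivalence
$\cZ(\cA)\simeq\cC\boxtimes\cC(\Z/p,\eta)$ with $\eta$ nondegenerate.
\item[(b)] $\cA$ has a faithful $\Z/2$-extension $\cM$ with exactly $p$ simple
objects of Frobenius--Perron dimension $\frac{\sqrt p+\sqrt q}2$, and
$\cZ(\cM)\simeq\cC\boxtimes\cD$ for a modular category $\cD$.
\end{enumerate}
\end{theorem}

The simplification in (a) is that $R$ is exhibited directly as a free module.
This replaces Yu's analysis of the field generated by the dimensions in $\cA$.
In (b), the use of a Tambara--Yamagami category and the final count follow Yu.
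We use the following standard facts.

\begin{itemize}
\item[\textbf{(F1)}] Let $A$ be a connected \'etale algebra in a nondegenerate
braided fusion category $\cC$. The pairing $A\otimes A\to A\to\one$ is
nondegenerate. The free module functor $\cC\to\cC_A$ is a tensor functor between
fusion categories, left adjoint to the forgetful functor. The category $\cC_A^0$
is nondegenerate, $\cZ(\cC_A)\simeq\cC\boxtimes(\cC_A^0)^{\mathrm{rev}}$, and
\[
\FP\cC_A=\frac{\FP\cC}{\FP A},\qquad \FP\cC_A^0=\frac{\FP\cC}{(\FP A)^2}.
\]
See \cite[Remark 3.4, \S3.3, Lemma 3.11, Corollaries 3.30 and 3.32]{DMNO}.

\item[\textbf{(F2)}] A fusion category of prime Frobenius--Perron dimension is
pointed \cite[Corollary 8.30]{ENO}. A pointed braided fusion category is of the
form $\cC(G,\eta)$ \cite[\S8.4]{EGNO}.

\item[\textbf{(F3)}] For each nondegenerate quadratic form $\eta'$ on $\Z/p$
there is a Tambara--Yamagami category $\cT$, that is, a near-group category of
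type $(\Z/p,0)$, with $\cZ(\cT)\simeq\cC(\Z/p,\eta')\boxtimes\cD$ and $\cD$
modular \cite[\S\S4--5]{GNN}.

\item[\textbf{(F4)}] Let $\cF$ be a fusion category, and let $L$ be the regular
algebra of a Tannakian subcategory of $\cZ(\cF)$ that embeds in $\cF$. Then the
$L$-modules in $\cF$ form a fusion category $\cF_L$, the free module functor is
a tensor functor, and $\cZ(\cF_L)\simeq\cZ(\cF)_L^0$. See \cite[\S2.5]{DMNO} and
\cite{Sch}.
\end{itemize}

Keep the notation of Section~\ref{proof}, and put
$\eps=\frac{\sqrt p+\sqrt q}2$ and $d=\sqrt p\,\eps$. Since $q=p+4$,
\[
\eps+\eps^{-1}=\sqrt q,\qquad \eps-\eps^{-1}=\sqrt p,\qquad
\eps^2=1+d,\qquad d^2=p+pd .
\]
The number $d$ is irrational, and $\eps^{\pm2}=\frac{p+2\pm\sqrt{pq}}2$ are
Galois conjugates.

\begin{lemma}\label{dims}
We have $\FP X=\eps^2$ and $\FP\cC=pq\eps^2$. Each $Y\in Q$ satisfies $\FP Y=d$
and $\Hom(Y,Y\otimes X)=0$.
\end{lemma}

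\begin{proof}
Every character of the Grothendieck ring is a normalized column of $s$, so there
is $k\in I$ with $\FP(i)=s_{ik}/s_{0k}$ for all $i$. Since $V_p\perp V_q$, the
columns indexed by $P$ vanish on $Q$, and vice versa. Hence $k\in\{0,X\}$.

As $p\equiv q\pmod4$, we have $\alpha/\beta=\pm\sqrt{q/p}$. By \eqref{corner},
\[
\{\lambda,\mu\}=\{a\eps^2,\,a\eps^{-2}\},\qquad
\{|s_{0k}|,|s_{Xk}|\}=\{\eps/\sqrt{pq},\ \eps^{-1}/\sqrt{pq}\}.
\]
Now $\FP X\ge1$ forces $a=1$, $\FP X=\eps^2$ and
$|s_{0k}|=\eps^{-1}/\sqrt{pq}$. By unitarity,
$\FP\cC=|s_{0k}|^{-2}=pq\eps^2$.

Identify $V_q$ isometrically with \eqref{weil}, in which $\ft$ has simple
spectrum. Up to phases, $v/\sqrt2$ is $\delta_0$ and $e_Y$ is
$(\delta_x+\delta_{-x})/\sqrt2$ for some $x\neq0$. So
$|\langle sv,e_Y\rangle|=2/\sqrt q$. Since $e_0$ and $e_X$ are $(u\pm v)/2$, we
get $|s_{Y0}|=|s_{YX}|=1/\sqrt q$. Thus $\FP Y=|s_{Yk}/s_{0k}|=d$. Row $Y$ of $s$
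is a unit vector vanishing on $P$, and $b=-1$, so the Verlinde formula gives
\[
\dim\Hom(Y,Y\otimes X)=\sum_j\frac{s_{Xj}}{s_{0j}}\,|s_{Yj}|^2
=\frac{\eps^2+\eps^{-2}}q-\Bigl(1-\frac2q\Bigr)=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(a)]
The pairing $\phi\colon A\otimes A\to\one$ is invariant under the braiding, by
commutativity, and under the twist $\theta_{A\otimes A}$, by naturality. Hence
$\phi\circ(\theta_A\otimes\theta_A)=\phi$. As $\phi$ is nondegenerate, each
simple summand $j$ of $A$ has $\theta_j^2=\theta_j\theta_{j^*}=1$. But
$\theta_j=t_{jj}/t_{00}=t_{jj}$ has odd order. So $\theta_j=1$, and
$A=\one\oplus nX$ for some $n\ge1$.

By (F1) and Lemma~\ref{dims}, $\FP\cC_A^0=pq/(\eps^{-1}+n\eps)^2$. Its Galois
conjugate $pq/(\eps+n\eps^{-1})^2$ is strictly larger if $n>1$. This is
impossible: the Frobenius--Perron dimension of an object is at least the modulus
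of each of its conjugates, and so the same holds for a fusion category. Hence
$n=1$, and
\[
\FP\cC_A^0=p,\qquad \FP\cA=p(1+\eps^2)=p+d^2 .
\]
By (F1) and (F2), $\cC_A^0$ is pointed and
$\cZ(\cA)\simeq\cC\boxtimes\cC(\Z/p,\eta)$ with $\eta$ nondegenerate.

Choose $Y\in Q$ and let $R=Y\otimes A$ be the free module. By Lemma~\ref{dims},
$R$ has Frobenius--Perron dimension $d>1$ in $\cA$, and
\[
\Hom_\cA(R,R)=\Hom_\cC\bigl(Y,\,Y\oplus (Y\otimes X)\bigr)=\CC .
\]
So $R$ is simple. Together with the $p$ invertible local modules it exhausts
$\FP\cA$. Thus $R$ is the only noninvertible simple object, and
$g\otimes R\cong R\cong R^*$ for every invertible $g$. Each such $g$ therefore
occurs exactly once in $R\otimes R$. Since $d^2=p+pd$, the object $R$ occurs $p$
times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(b)]
Take $\cT$ as in (F3) with $\eta'=\eta^{-1}$. It is $\Z/2$-graded, and its only
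odd simple object is the noninvertible one, $m$. We have
\[
\cZ(\cA\boxtimes\cT)\simeq
\cC\boxtimes\cC(\Z/p,\eta)\boxtimes\cC(\Z/p,\eta^{-1})\boxtimes\cD .
\]
A central object lying over $\one$ has trivial self-braiding, while $\eta$ is
nontrivial on each nonidentity element. So the forgetful functors identify the
two copies of $\Z/p$ with the groups of invertible objects of $\cA$ and $\cT$.

The diagonal $\Z/p$ in the two middle factors is isotropic. It spans a Tannakian
subcategory with regular algebra $L=\bigoplus_g g\boxtimes g$. Put
$\cM=(\cA\boxtimes\cT)_L$. By (F1), the local $L$-modules in the two middle
factors form a category of dimension $p^2/p^2=1$. So (F4) gives
$\cZ(\cM)\simeq\cC\boxtimes\cD$.

Since $L$ is even, $\cM$ inherits the grading of $\cT$. The free module functor
is fully faithful on $\cA\boxtimes\one$ and on $\one\boxtimes\cT$, by
adjunction, and it identifies $\one\boxtimes g$ with $g^{-1}\boxtimes\one$.
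Every module is a summand of a free one. Hence the even part of $\cM$ is $\cA$,
and $m$ is a self-dual simple odd object of $\cM$ with $\FP m=\sqrt p$ and
$g\otimes m\cong m$ for all $g$.

Let $W\not\cong m$ be a simple odd object. Then
$\Hom(W\otimes m,g)\cong\Hom(W,m)=0$ for all $g$. So $W\otimes m\cong rR$ for
some integer $r\geq1$, and $\FP W=r\eps$. The even object $W\otimes W^*$ is the
sum of the elements of the stabilizer $H\le\Z/p$ of $W$ and of some number $h$
of copies of $R$. Thus
\[
r^2(1+d)=|H|+hd .
\]
As $d$ is irrational, $r^2=|H|\in\{1,p\}$. So $r=1$ and $\FP W=\eps$. The two
components of a faithful grading have the same dimension
\cite[Theorem 3.5.2]{EGNO}, here $p+p\eps^2$. The object $m$ contributes $p$, so
there are exactly $p$ such objects $W$. The other simple objects of $\cM$ have
dimension $1$, $\sqrt p$ or $d$, none of which equals $\eps$.
\end{proof}

\end{document}
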